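# Every viscous Lax shock of a scalar conservation law is contractive up to a shift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kang and Vasseur proved that viscous shocks are $L^2$-contractive up to a shift when the flux is close to the Burgers flux. We remove the closeness assumption, and convexity as well. For every viscous Lax shock, of any amplitude, we construct a uniformly convex entropy whose relative entropy is nonincreasing, up to a shift, for arbitrarily large perturbations. This gives uniform $L^2$ stability, convergence in $L^2$, and the rate $t^{-1/4}$ for integrable perturbations. The results also hold for planar shocks on $\mathbb R\times\mathbb T^{d-1}$. Counterexamples show that the entropy cannot in general be quadratic and that the Lax condition cannot simply be dropped.

## 1. Introduction

Let $\Omega=\mathbb R\times\mathbb T$, where $\mathbb T$ is a flat torus of dimension $d-1\ge0$ with its measure normalised to $1$. For $d=1$ this means $\Omega=\mathbb R$. Points are written $(x,x')$. We consider

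$$u_t+f(u)_x+\operatorname{div}'F(u)=\Delta u,\qquad u(0)=u_0, \tag{1.1}$$

with $f\in C^2(\mathbb R)$ and $F\in C^1(\mathbb R;\mathbb R^{d-1})$. A *viscous shock* is a travelling wave $S(x-\sigma t)$ with

$$S'=f(S)-f(u_+)-\sigma(S-u_+),\qquad S(\pm\infty)=u_\pm,\qquad u_-\neq u_+ .$$

It is a *Lax shock* if $f'(u_+)<\sigma<f'(u_-)$. Every viscous shock of a strictly convex flux is a Lax shock.

By a *solution* we mean a weak solution such that

$$u-S(x-\sigma t)\in C([0,\infty);L^2)\cap L^2_{\rm loc}((0,\infty);H^1)$$

and $u$ is bounded on $[t_0,\infty)\times\Omega$ for each $t_0>0$. If $u_0$ is bounded and $u_0-S\in L^2$, the usual bounded solution has these properties. For any function $\eta$ we write $\eta(v|s)=\eta(v)-\eta(s)-\eta'(s)(v-s)$.

### Previous results

* Kang and Vasseur [KV] treat $d=1$ and $f=au^2+g$ with $\|g''\|_\infty<\frac2{11}a$. For all shocks and all perturbations they prove $L^2$-contraction up to a shift, and the rate $t^{-1/4}$ for perturbations in $L^1\cap L^2$. They also show that $L^2$-contraction fails for some convex fluxes.
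* Kang and Oh [KO1] relax the condition to $\|g''\|_\infty<\frac23a$, that is, $\sup f''<2\inf f''$. They treat $d\ge2$, under an upper bound on the amplitude $|u_--u_+|$.
* For more general strictly convex fluxes, Kang [K] and Stokols [St] prove contraction of a weighted relative entropy for *small shocks*. Kang and Oh [KO2] obtain contraction and decay for small shocks in several dimensions.
* For *small perturbations* of large shocks, Vasseur, Wang and Zhang [VWZ] prove a weighted $L^2$-contraction and the rate $t^{-1/4}$ when $f=u^p$, $2\le p\le4$, and $0<u_+<u_-$. They describe the large-shock problem as largely open, even for scalar equations. Kang, Vasseur and Wang [KVW] treat small perturbations of large planar shocks using a space-dependent shift.
* Blochas and Cheng [BC] show that, for rapidly growing convex fluxes, no weight of a fixed shape gives contraction for all amplitudes.
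* Kang, Kwon and Shim [KKS] treat large perturbations of characteristic (non-Lax) shocks for fluxes close to $u^3$.

For general fluxes and large data, Freistühler and Serre [FS] prove convergence in $L^1$ without a rate, and Nishihara and Zhao [NZ] obtain rates for spatially localised perturbations. Neither gives an $L^2$ stability estimate.

### New results

**Theorem 1.** *Let $S$ be a viscous Lax shock, and assume $|f(u)|\le C(1+u^2)$. There are constants $K,c,C>0$ and an entropy $\eta\in C^4(\mathbb R)$ with $c\le\eta''\le C$, all depending only on $f$, $u_\pm$ and $\mathbb T$, with the following property. For any solution $u$, define $w$ and $X$ by*

$$w(t,x,x')=u(t,x+\sigma t+X(t),x')-S(x),\qquad \dot X=-K\int_\Omega\eta''(S)S'\,w,\qquad X(0)=0 .$$

*Put $w_0=u_0-S$ and $E(t)=\int_\Omega\eta(S+w\,|\,S)$. Then:*

*(i) For all $0\le s\le t$,*
$$E(t)+c\int_s^t\Big(\|\nabla w\|_2^2+\int_\Omega|S'|w^2+\dot X^2\Big)\,d\tau\le E(s).$$

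*(ii) $\|w(t)\|_2\le C\|w_0\|_2$ and $|\dot X(t)|\le C\|w(t)\|_2$. Moreover $\|w(t)\|_2\to0$ as $t\to\infty$.*

*(iii) If also $w_0\in L^1$, then, with $N=\|w_0\|_1+\|w_0\|_2+\|w_0\|_2^2$,*
$$|X(t)|\le CN,\qquad \|w(t)\|_2\le CN(1+t)^{-1/4}.$$

*For an arbitrary $f\in C^2$ and any $M$, the same conclusions hold for the bounded solutions with $\|u_0\|_\infty\le M$. In that case $\eta$ and the constants also depend on $M$.*

Thus neither the shock nor the perturbation has to be small, and $f$ need not be convex. The functional $E$ is comparable to $\|w\|_2^2$ and carries no additional spatial weight.

The next two corollaries hold for every $f\in C^2$ and every viscous Lax shock. The first extends the weighted contraction of [VWZ] to all of them. It is consistent with [BC], because the shape of our weight depends on the shock.

**Corollary 2.** *If $\|w_0\|_2+\|w_0\|_\infty$ is small enough, then $\int_\Omega\eta''(S)\,w^2$ is nonincreasing in time.*

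**Corollary 3.** *Let $d=1$, and let $S_0=u_\pm$ for $\pm x>0$. Let $u^\nu$ be the bounded solution of $u_t+f(u)_x=\nu u_{xx}$ with datum $u_0$, where $\|u_0\|_\infty\le M$ and $u_0-S_0\in L^2$. There is a Lipschitz shift $X^\nu$ such that*

$$\int\eta\big(u^\nu(t,x+X^\nu(t))\,\big|\,S_0\big)\,dx\le\int\eta(u_0|S_0)\,dx+C\nu,$$

*with $C$ independent of $t$ and $\nu$. In particular $\|u^\nu(t,\cdot+X^\nu(t))-S_0\|_2\le C(\|u_0-S_0\|_2+\sqrt\nu)$.*

For convex fluxes, Choi and Vasseur [CV] obtained an error $\nu\log(1/\nu)$ in the squared $L^2$ distance. The logarithm was removed in [KV] for fluxes close to Burgers.

Finally, we show that two features of Theorem 1 are necessary. Say that *contraction fails* for $\eta$ if there is $w_0\in C_c^\infty$ such that, for every Lipschitz shift with $X(0)=0$, we have $E(t)>E(0)$ for all small $t>0$.

**Proposition 4.** *Let $d=1$.*

*(a) For every $k>2$ there are a smooth flux with $1\le f''\le k$ and a shock for which contraction fails for $\eta=u^2/2$. Hence the constant $\frac23$ in [KO1] is optimal.*

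*(b) If a viscous shock satisfies $f'(u_+)=\sigma<f'(u_-)$ and $f''(u_+)=0$, then contraction fails for every $\eta\in C^2$ with $\eta''>0$. An example is $f=u^3(u-1)$, $u_-=1$, $u_+=0$.*

We make no claim about the remaining characteristic shocks.

### Method

The framework of relative entropy with a shift comes from [L, KV], and the idea of adapting the entropy to the flux appears in [K]. Let $h$ be the gap between the chord and the graph of $f$. Near the range of $S$ we take

$$\eta''=\frac1{h+\varepsilon},\qquad 0<\varepsilon\ll1 .$$

For $\varepsilon=0$ this is the familiar singular entropy of a drift-diffusion equation with mobility $h$. Its linearisation is the unbounded weight $1/|S'|$, which symmetrises the linearised operator, as in Sattinger [Sa].

For $\varepsilon>0$ the dissipation is a perfect square minus an error. The error is not small for large perturbations. We control it by a Modica–Mortola type bound on upward transitions and by a nonlinear Poincaré inequality that is uniform in $\varepsilon$ (Section 3). Values far from the range of $S$ are handled by making $\eta''$ large there (Section 4).

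## 2. Normalisation and the entropy identity

Pass to the frame moving with speed $\sigma$, replace $u$ by $(u-u_+)/(u_--u_+)$, and set

$$h(y)=\sigma y-\frac{f(u_++y(u_--u_+))-f(u_+)}{u_--u_+}.$$

After renaming $F$, the equation becomes $u_t=h(u)_x-\operatorname{div}'F(u)+\Delta u$. The profile satisfies $S'=-h(S)$, $S(-\infty)=1$, $S(+\infty)=0$, and we translate it so that $S(0)=\frac12$. We have

$$h(0)=h(1)=0,\qquad h>0\text{ on }(0,1),\qquad h'(0)>0>h'(1).$$

The last inequalities are the Lax condition. They imply that $S$ approaches its limits exponentially fast. The reflection $v(x)\mapsto1-v(-x)$, $h\mapsto h(1-\cdot)$ preserves this setting and exchanges the two ends. This is what "by symmetry" refers to below.

Let $\mu=\eta''>0$ and

$$\rho=\mu(S)h(S)=-\partial_x\,\eta'(S).$$

For a bounded function $v=S+w$ with $w\in H^1(\Omega)$, define

$$Y(v)=\int_\Omega\rho w,\qquad D(v)=\int_\Omega\Big[(\mu(v)v_x+\rho)(v_x+h(v))+\mu(v)|\nabla'v|^2\Big]. \tag{2.1}$$

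On almost every line, $v$ has the same limits as $S$. Hence $\int\mu(v)h(v)v_x=\int\mu(S)h(S)S'=-\int\rho h(S)$, and so

$$D(v)=\int_\Omega\Big[\mu(v)|\nabla v|^2+\rho v_x+\rho\,(h(v)-h(S))\Big]. \tag{2.2}$$

Let $u$ be a solution and $X$ a locally Lipschitz shift. Then $v=u(t,x+X(t),x')$ satisfies

$$v_t=\dot Xv_x+(v_x+h(v))_x+\Delta'v-\operatorname{div}'F(v). \tag{2.3}$$

Test (2.3) with $\eta'(v)-\eta'(S)$. The usual chain rule applies on compact subintervals of $(0,\infty)$, where $w$ is bounded, $w\in L^2_tH^1$ and $w_t\in L^2_tH^{-1}$. The term containing $F$ vanishes by periodicity, and $(\eta'(v)-\eta'(S))v_x=\partial_x\eta(v|S)-\rho w$. Therefore

$$\dot E=-\dot X\,Y(v)-D(v). \tag{2.4}$$

Formulas (2.1)–(2.4) do not use the Lax condition.

The shift in Theorem 1 is $\dot X=KY(v)$. Write

$$\|w\|_\rho^2=\int_\Omega\rho w^2,\qquad H(w)=\|\nabla w\|_2^2+\|w\|_\rho^2 .$$

The core of the paper is the following functional inequality.

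**Theorem 5.** *Assume $|h(y)|\le C(1+y^2)$. There are $K,c>0$ and $\mu\in C^2(\mathbb R)$, bounded above and below by positive constants, such that*

$$D(v)+KY(v)^2\ge cH(w)\qquad\text{for all } w=v-S\in H^1(\Omega)\cap L^\infty(\Omega).$$

## 3. The inequality for confined functions

Fix $r\in(0,\frac18)$ such that $h'>0$ on $[-2r,2r]$ and $h'<0$ on $[1-2r,1+2r]$. In this section $\varepsilon>0$ is small, and **the constants $c,C$ do not depend on $\varepsilon$**. We write $s^\pm=\max(\pm s,0)$.

Put $m=h+\varepsilon$. This function is positive on an interval $I=(\alpha,\beta)\supset[0,1]$ and vanishes at its endpoints. Moreover

$$|\alpha|+|\beta-1|\le C\varepsilon,\qquad c\operatorname{dist}(y,\partial I)\le m(y)\le C\quad\text{for } y\in I. \tag{3.1}$$

Call $v$ *confined* if $w=v-S\in H^1(\Omega)$ and $v$ takes its values in a compact subset of $I$. Throughout this section $v$ is confined and $\mu=1/m$. Thus

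$$\rho=\frac{h(S)}{m(S)},\qquad 1-\rho=\frac{\varepsilon}{m(S)},\qquad \rho'=-\rho(1-\rho)h'(S). \tag{3.2}$$

The substitution $y=S(x)$ gives

$$\int\rho\,m(S)\,dx=1,\qquad \int\rho(1-\rho)\,dx=\int_0^1\frac{\varepsilon\,dy}{(h(y)+\varepsilon)^2}\le C. \tag{3.3}$$

Let $\psi$ be a primitive of $m^{-1/2}$ on $I$. Then

$$\frac{dy}{d\psi}=\sqrt m,\qquad \frac{d\sqrt m}{d\psi}=\frac{h'}2. \tag{3.4}$$

For $y_1,y_2\in I$ and $\ell=|\psi(y_1)-\psi(y_2)|$, (3.1) and (3.4) give

$$c|y_1-y_2|\le\ell\le C|y_1-y_2|^{1/2},\qquad |y_1-y_2|\le\sqrt{m(y_2)}\,\ell+C\ell^2. \tag{3.5}$$

Define

$$\phi=\psi(v)-\psi(S),\qquad g=\frac{v_x}{\sqrt{m(v)}}+\rho\sqrt{m(v)}=\phi_x+\rho\Big(\sqrt{m(v)}-\sqrt{m(S)}\Big). \tag{3.6}$$

The first expression for $g$, together with $(a+b)^2\ge4ab$, gives

$$g^2\ge4\rho\,(v_x)^+ . \tag{3.7}$$

The second expression, together with (3.4), gives

$$|\phi_x|\le|g|+C\rho|\phi| . \tag{3.8}$$

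Finally set

$$G=\int_\Omega\big(g^2+|\nabla'\phi|^2\big),\qquad P=\int_\Omega\rho\,\phi^2,\qquad B=G-D .$$

### 3.1. Two bounds for the error $B$

**Lemma 6.** *We have $B\le\frac14G+1$ and*
$$B=-\int_\Omega\rho(1-\rho)\,h(v|S).$$

*Proof.* Since $g^2=\mu(v)v_x^2+2\rho v_x+\rho^2m(v)$ and $|\nabla'\phi|^2=\mu(v)|\nabla'v|^2$, formula (2.2) gives

$$B=\int_\Omega\big[\rho v_x+\rho\,m(S)-\rho(1-\rho)m(v)\big]. \tag{3.9}$$

The inequality follows from (3.7), (3.3) and $m(v)>0$. Next, $v_x=w_x-\rho\,m(S)$. Integrating by parts and using (3.2),

$$\int\rho v_x=\int\rho(1-\rho)h'(S)w-\int\rho^2m(S).$$

Inserting this in (3.9) gives the identity. ∎

**Lemma 7.** *For every $\delta>0$ there is $\varepsilon_\delta>0$ such that $B\le\frac14G+\delta P$ for all $\varepsilon\le\varepsilon_\delta$ and all confined $v$.*

*Proof.* Let $\kappa\in(0,r]$, $R\ge1$ and $\varepsilon\le\kappa$. Define $x_\kappa>0$ by $S(x_\kappa)=\kappa/2$. We claim that

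$$-h(v|S)\le h'(S)(v-\kappa)^++C\kappa\phi^2\qquad\text{for }x\ge x_\kappa, \tag{3.10}$$

with $C$ independent of $\kappa$. Put $v_\kappa=\min(v,\kappa)$, which lies between $S$ and $v$. Then

$$-h(v|S)=h'(S)(v-\kappa)^+-h(v_\kappa|S)+\big(h(v_\kappa)-h(v)\big).$$

On $(\alpha,\kappa]$ we have $m\le C\kappa$. Hence $|h(v_\kappa|S)|\le C|v_\kappa-S|^2\le C\kappa\phi^2$. The last bracket is nonpositive if $v\le2r$. If $v>2r$, it is at most $m(\kappa)\le C\kappa$, while $\phi\ge cr$. This proves (3.10).

Let $\chi(x)$ be $0$ for $x\le x_\kappa$, $1$ for $x\ge x_\kappa+R$, and affine in between. For $x\ge x_\kappa$ we have $-\rho'\ge0$ and $(v-\kappa)^+\le2w^2/\kappa\le C\phi^2/\kappa$. By (3.10), (3.2), an integration by parts and (3.7),

$$\begin{aligned}
-\int_{x>x_\kappa+R}\rho(1-\rho)h(v|S)&\le\int(-\rho')\chi\,(v-\kappa)^++C\kappa P\\
&=\int\rho\chi\,\partial_x(v-\kappa)^++\int\rho\chi'(v-\kappa)^++C\kappa P\\
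&\le\frac14\int_{x>0}g^2+C\Big(\frac1{\kappa R}+\kappa\Big)P .
\end{aligned}$$

By symmetry the same bound holds for the left tail, with $\int_{x<0}g^2$ in place of $\int_{x>0}g^2$.

The remaining values of $x$ form a compact interval that does not depend on $\varepsilon$. There $1-\rho\le C_{\kappa,R}\,\varepsilon$ and $|h(v|S)|\le C\phi^2$. Altogether,

$$B\le\tfrac14G+\Big(C\kappa+\frac C{\kappa R}+C_{\kappa,R}\,\varepsilon\Big)P .$$

Choose $\kappa$ small, then $R$ large, then $\varepsilon$ small. ∎

### 3.2. A nonlinear Poincaré inequality, uniform in $\varepsilon$

If $G\ge2$, Lemma 6 already gives $B\le\frac34G$. If $G\le2$, then (3.7) rules out an upward transition from near $0$ to near $1$ in the region where $\rho$ is close to $1$. The next lemma exploits this.

**Lemma 8.** *Let $d=1$ and $G\le2$. Then $\int\rho\,m(v)\le C$ and $P\le C(G+Y^2)$.*

*Proof.* For small $\varepsilon$, the set $J=\{\rho\ge\frac34\}=\{h(S)\ge3\varepsilon\}$ is an interval $[j_-,j_+]$ containing $\{\frac r2\le S\le1-\frac r2\}$. By (3.3) and (3.7),

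$$\int_{\mathbb R\setminus J}\rho\le4\int\rho(1-\rho)\le C,\qquad \int_J(v_x)^+\le\frac G3 . \tag{3.11}$$

**Step 1: $\int\rho\,m(v)\le C$ and $P\le C(1+|Y|)$.**

Expanding $g^2$ and using (3.2) and (3.3),

$$\int\rho^2m(v)\le G-2\int\rho v_x=G+2\int\rho'v\le C .$$

Adding $\int\rho(1-\rho)m(v)\le C$ gives $\int\rho\,m(v)\le C$.

Let $x_*$ be the first point of $J$ where $v\le r$, or $x_*=j_+$ if there is no such point. Then $v>r$ on $J\cap\{x<x_*\}$. By (3.11), $v\le r+\frac23<1-r$ on $J\cap\{x>x_*\}$. So (3.1) gives

$$|v-\mathbf 1_{x<x_*}|\le C\,(m(v)+\varepsilon)\qquad\text{a.e. on }J.$$

By (3.3), $\varepsilon\int\rho\le1$. Using (3.11) outside $J$, we obtain $\int\rho\,|v-\mathbf 1_{x<x_*}|\le C$. Also $\int\rho\,|S-\mathbf 1_{x<0}|\le C$.

Thus, in $L^1(\rho\,dx)$, the function $w$ is within distance $C$ of $\mathbf 1_{x<x_*}-\mathbf 1_{x<0}$, which does not change sign. It follows that $\int\rho|w|\le|Y|+C$. Since $\phi^2\le C|w|$ by (3.5), Step 1 is proved.

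**Step 2: there is $\gamma_1>0$, independent of $\varepsilon$, such that $\Gamma:=G+\phi(0)^2\le\gamma_1$ implies $P\le C\Gamma$.**

By symmetry it suffices to treat $x\ge0$. Define $x_1\in(0,j_+]$ by $S(x_1)=r/2$. This point does not depend on $\varepsilon$.

On $[0,x_1]$, (3.8) and Gronwall's lemma give $\phi^2\le C\Gamma$. If $\gamma_1$ is small, then $v(x_1)\le r$, and (3.11) gives $v\le2r$ on $[x_1,j_+]$.

On $[x_1,j_+]$ we therefore have $h'\ge c$ between $S$ and $v$. By (3.4), $\phi\,(\sqrt{m(v)}-\sqrt{m(S)})\ge c\phi^2$. Since $\rho\ge\frac34$ there, (3.6) gives $(\phi^2)_x\le-c\phi^2+Cg^2$. Hence

$$\int_0^{j_+}\phi^2\,dx+\phi(j_+)^2\le C\Gamma .$$

For $x\ge j_+$, (3.8), (3.11) and Gronwall's lemma give $\phi(x)^2\le C\Gamma\,(1+x-j_+)$. In this region $1-\rho\ge\frac14$ and $h'(S)\ge c$, so (3.2) gives $\rho(x)\le e^{-c(x-j_+)}$. Thus $\int_{j_+}^\infty\rho\phi^2\le C\Gamma$, which proves Step 2.

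**Step 3: conclusion.**

For any fixed $\gamma>0$, Step 1 proves the lemma when $G+Y^2\ge\gamma$. So assume $G+Y^2\le\gamma$, with $\gamma$ small. By symmetry assume $\phi(0)\ge0$.

The function $\min(v,S)$ is confined. For it, $\phi$ and $g$ are replaced by $-\phi^-$ and $g\mathbf 1_{v<S}$. Since $\phi^-(0)=0$, Step 2 gives $\int\rho(\phi^-)^2\le CG$. By (3.5), (3.3) and the Cauchy–Schwarz inequality,

$$\int\rho w^-\le\int\rho\Big(\sqrt{m(S)}\,\phi^-+C(\phi^-)^2\Big)\le C\sqrt G .$$

Hence $\int\rho|w|=Y+2\int\rho w^-\le|Y|+C\sqrt G$. In particular, $|w(x_0)|\le C(|Y|+\sqrt G)$ at some $x_0\in[0,x_1]$.

On $[0,x_1]$ the profile stays a fixed distance from $\partial I$, so $|\phi|\le C|w|$ there. Gronwall's lemma, applied to (3.8) between $x_0$ and $0$, gives $\phi(0)^2\le C(G+Y^2)$. If $\gamma$ is small, Step 2 now applies to $v$ and finishes the proof. ∎

**Lemma 9.** *In any dimension, $G\le2$ implies $P\le C(G+Y^2)$.*

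*Proof.* For almost every $x''\in\mathbb T$, the slice $v(\cdot,x'')$ is a confined function on $\mathbb R$. By the Poincaré inequality on $\mathbb T$, there is $C_0$ such that

$$\int_{\mathbb T}\|\phi-\phi(\cdot,x'')\|_{L^2(\Omega)}^2\,dx''\le C_0\|\nabla'\phi\|_2^2 .$$

Therefore the average over $x''$ of

$$\int_{\mathbb R}g(x,x'')^2\,dx+C_0^{-1}\|\phi-\phi(\cdot,x'')\|_{L^2(\Omega)}^2$$

is at most $G$. Choose a confined slice $v_*$ for which this quantity is at most $G$, and mark its associated quantities with a star. Then $G_*\le G\le2$ and $\|\phi-\phi_*\|_2^2\le C_0G$.

By (3.5) and the first assertion of Lemma 8,

$$|Y-Y_*|\le\int_\Omega\rho\Big(\sqrt{m(v_*)}\,|\phi-\phi_*|+C|\phi-\phi_*|^2\Big)\le C\sqrt G .$$

The second assertion of Lemma 8 now gives $P\le2P_*+2C_0G\le C(G+Y^2)$. ∎

### 3.3. Coercivity

**Proposition 10.** *There are $\varepsilon>0$ and $c_1>0$ such that $D(v)+Y(v)^2\ge c_1H(w)$ for every confined $v$.*

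*Proof.* If $G\ge2$, Lemma 6 gives $B\le\frac34G$. If $G\le2$, Lemmas 7 and 9 give $B\le\frac14G+C\delta(G+Y^2)$. Fix $\delta$ with $C\delta\le\frac12$, and then fix $\varepsilon\le\varepsilon_\delta$ small. In both cases

$$D+Y^2\ge\tfrac14(G+Y^2).$$

Next, $\|w\|_\rho^2\le C_\varepsilon(G+Y^2)$. For $G\le2$ this follows from Lemma 9 and (3.5). For $G\ge2$ it holds because $|w|\le2$ and $\int\rho\le1/\varepsilon$. Finally,

$$w_x=\sqrt{m(v)}\,g-\rho\,(h(v)-h(S)),\qquad \nabla'w=\sqrt{m(v)}\,\nabla'\phi ,$$

so $\|\nabla w\|_2^2\le C(G+\|w\|_\rho^2)$. ∎

## 4. Proof of Theorem 5

From now on $\varepsilon$ is fixed as in Proposition 10, and constants may depend on it. Let $\Lambda\ge2/\varepsilon$ be a parameter. **The constants in this section do not depend on $\Lambda$.**

The set $I_\Lambda=\{y\in I:m(y)\ge1/\Lambda\}$ is a compact interval. It contains $[-c_2,1+c_2]$ for some $c_2>0$ independent of $\Lambda$. Choose $\zeta\in C_c^\infty(I)$ with $0\le\zeta\le1$ and $\zeta=1$ on $I_\Lambda$, and define

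$$\mu=\frac\zeta m+(1-\zeta)\Lambda .$$

Then $\mu\in C^2(\mathbb R)$ is bounded and bounded away from zero. It equals $1/m$ on $I_\Lambda$ and is at least $\Lambda$ elsewhere. The function $\rho$ is still given by (3.2), so it does not depend on $\Lambda$.

Let $w=v-S\in H^1\cap L^\infty$. Let $\tilde v$ be the pointwise projection of $v$ onto $I_\Lambda$, and put

$$\tilde w=\tilde v-S,\qquad z=v-\tilde v,\qquad Z=\int_\Omega\rho\,zw .$$

The function $\tilde v$ is confined. The functions $z$ and $\tilde w$ have the same sign, and $|\tilde w|\ge c_2$ wherever $z\ne0$. Hence

$$|z|\le|w|,\qquad |z|+z^2\le C\,zw. \tag{4.1}$$

Almost everywhere, $\nabla\tilde v=0$ on $\{z\ne0\}$ and $\nabla z=0$ on $\{z=0\}$. We also have $|\rho'|\le C\rho$, and the growth assumption gives $|h(v)-h(\tilde v)|\le C(|z|+z^2)$. By (2.2) and (4.1),

$$D(v)-D(\tilde v)=\int_\Omega\Big[\mu(v)|\nabla z|^2-\rho'z+\rho\,(h(v)-h(\tilde v))\Big]\ge\Lambda\|\nabla z\|_2^2-CZ .$$

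Moreover $Y(\tilde v)^2\le2Y(v)^2+CZ$ and $\|\tilde w\|_\rho^2\ge\|w\|_\rho^2-2Z$. Applying Proposition 10 to $\tilde v$, we get

$$D(v)+2Y(v)^2\ge c_1\|\nabla\tilde w\|_2^2+c_1\|w\|_\rho^2+\Lambda\|\nabla z\|_2^2-C_1Z . \tag{4.2}$$

It remains to bound $Z$. Let $\bar z=\int\rho z/\int\rho$, so that $|\bar z|\le C\|w\|_\rho$. We claim that

$$\|z-\bar z\|_\rho\le C\|\nabla z\|_2 .$$

Indeed, let $\langle z\rangle(x)$ be the mean of $z$ over $\mathbb T$. Then $\|z-\langle z\rangle\|_2\le C\|\nabla'z\|_2$ and $|\langle z\rangle(x)-\langle z\rangle(0)|^2\le|x|\,\|z_x\|_2^2$. The claim follows because $\rho\le1$, $\int|x|\rho<\infty$, and $\bar z$ is the constant closest to $z$ in $\|\cdot\|_\rho$.

Consequently

$$Z=\int\rho\,(z-\bar z)w+\bar z\,Y(v)\le C\big(\|\nabla z\|_2+|Y(v)|\big)\|w\|_\rho .$$

By Young's inequality,

$$C_1Z\le\tfrac{c_1}2\|w\|_\rho^2+C_2\big(\|\nabla z\|_2^2+Y(v)^2\big).$$

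Take $\Lambda\ge\max(2/\varepsilon,\,C_2+c_1)$ and $K=C_2+2$. Since $w=\tilde w+z$, (4.2) gives $D(v)+KY(v)^2\ge\frac{c_1}2H(w)$. ∎

## 5. Proof of Theorem 1

The last assertion of the theorem reduces to the case of quadratic growth. Indeed, the maximum principle gives $|u|\le M$, so $f$ may be modified outside $[-M-1,M+1]$.

Take $\eta''=\mu$ and $K$ from Theorem 5. The shift equation reads

$$\dot X=K\int_\Omega\rho(x-X)\,(u-S)+K\int_{\mathbb R}\rho(x)\big(S(x+X)-S(x)\big)\,dx .$$

Since $\rho\in H^1\cap L^1$, the right side is continuous in $t$ and globally Lipschitz in $X$, locally uniformly in $t$. So there is a unique global solution $X\in C^1$.

**Contraction and stability.** By (2.4) and Theorem 5, $\dot E\le-cH(w)$ for almost every $t>0$. The function $E$ is continuous at $t=0$. Also $\rho$ is comparable to $|S'|$, and $\dot X^2\le C\|w\|_\rho^2$. This proves (i). Since $E$ is comparable to $\|w\|_2^2$, the two bounds in (ii) follow.

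**Convergence in $L^2$.** For $t\ge1$, $w$ is bounded in $L^2\cap L^\infty$. By (i), $H=H(w(t))$ is integrable on $(0,\infty)$. Put

$$q=\int_S^v(s-S)h'(s)\,ds=\tfrac12h'(S)w^2+O(|w|^3).$$

Then $w\,(h(v)-h(S))_x=q_x+S'h(v|S)$. For a smooth weight $\omega(t,x)\ge0$, bounded together with its derivatives, (2.3) gives

$$\frac d{dt}\int\omega w^2\le\int(\omega_t+\omega_{xx}-\dot X\omega_x)w^2-2\int\omega_xq+2\int\omega S'\big(\dot Xw+h(v|S)\big). \tag{5.1}$$

Fix $0<\theta<\min(h'(0),-h'(1))$ and let $\xi=\sqrt{1+x^2}$. For $R>1$ take $\omega=1-e^{-(\xi+\theta t)/R}$. Then $|\omega_x|\le1/R$, and

$$\omega_t+\omega_{xx}-h'(S)\omega_x\le\frac{1-\omega}R\big(\theta+\xi''-\xi'h'(S)\big)\le\frac CR\,\rho,$$

because the bracket is negative for large $|x|$. Integrating (5.1) over $[1,R]$ yields

$$\begin{aligned}(1-e^{-\theta})\|w(R)\|_2^2\le{}&\int\omega(1)\,w(1)^2+C\int_1^\infty\!\!\int_\Omega\omega\rho\,(\dot X^2+w^2)\\&+\frac CR\int_1^R\big(\|w\|_\rho^2+|\dot X|+\|w\|_3^3\big)\,dt .\end{aligned}$$

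As $R\to\infty$, we have $\omega\to0$ pointwise and $0\le\omega\le1$. So the first two terms tend to $0$ by dominated convergence.

For the last term, apply the one-dimensional Gagliardo–Nirenberg inequality to $\langle w\rangle$. Apply the $L^\infty$ bound and the Poincaré inequality to $w-\langle w\rangle$. This gives $\|w\|_3^3\le C(\|\nabla w\|_2^{1/2}+\|\nabla w\|_2^2)$. The last integrand is therefore at most $C(H+H^{1/4})$, and its time average tends to $0$ by Hölder's inequality. This proves (ii).

**Decay.** We follow [KV]. Write $w=w_1+w_2$ with $w_2=S(\cdot+X)-S$. The classical $L^1$-contraction, applied to the solutions $u$ and $S$, gives $\|w_1\|_1\le\|w_0\|_1$. Since $S$ decreases strictly from $1$ to $0$ and $S'$ is bounded,

$$\|w_2\|_1=|X|,\qquad\|w_2\|_\infty\le C\min(1,|X|),\qquad\|w_2\|_2^2\ge c\min(|X|,X^2).$$

From $\|w_2\|_2^2=\int w_2(w-w_1)$ we get $\|w_2\|_2^2\le\|w\|_2^2+2\|w_2\|_\infty\|w_0\|_1$. Treating $|X|\le1$ and $|X|\ge1$ separately, we find $|X|\le CN$. Hence $\|w\|_1\le CN$.

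Nash's inequality for $\langle w\rangle$ and the Poincaré inequality for $w-\langle w\rangle$ give

$$\|w\|_2^6\le C(\|w\|_1+\|w\|_2)^4\|\nabla w\|_2^2\le CN^4\|\nabla w\|_2^2 .$$

Thus $\dot E\le-cN^{-4}E^3$. Since $E(0)\le CN^2$, this gives $E(t)\le CN^2(1+t)^{-1/2}$, which proves (iii). ∎

## 6. Proofs of the corollaries

*Proof of Corollary 2.* Let $a=\mu(S)$, so that $aS'=-\rho$ and $|a'|\le C\rho$. Testing (2.3) with $aw$ gives

$$\frac12\frac d{dt}\int aw^2=-KY^2-Q(w)-\frac K2\,Y\int a'w^2-\int(aw)_x\,h(v|S), \tag{6.1}$$

where

$$Q(w)=\int\big[(aw)_x(w_x+h'(S)w)+a|\nabla'w|^2\big]=\lim_{s\to0}s^{-2}D(S+sw).$$

Applying Theorem 5 to $S+sw$ and letting $s\to0$, we get $Q(w)+KY^2\ge cH(w)$.

Let $T(S,w)=\int_0^wh(S+s|S)\,ds$. Since $h\in C^2$, we have $T=O(|w|^3)$ and $\partial_ST=o(w^2)$ as $w\to0$, uniformly in $S\in[0,1]$. Integration by parts gives

$$\int(aw)_x\,h(v|S)=\int\big[a'w\,h(v|S)-a'T+\rho\,\partial_ST\big].$$

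Also $|Y|\le C\|w\|_\infty$. So the last two terms of (6.1) are $o(1)\|w\|_\rho^2$ as $\|w\|_\infty\to0$. Hence $\int aw^2$ is nonincreasing as long as $\|w\|_\infty$ is small.

To see that it stays small, note that the difference between $u$ and any fixed translate of $S$ solves a linear equation $p_t+\operatorname{div}(bp)=\Delta p$ with $b$ bounded. The standard estimates for this equation are $\|p(t)\|_\infty\le C\|p(0)\|_\infty$ for $t\le1$, and $\|p(t+1)\|_\infty\le C\|p(t)\|_2$. Use the first with $S$ and the second with $S(\cdot-X(t))$. Together with Theorem 1(ii), they give $\sup_t\|w(t)\|_\infty\le C(\|w_0\|_2+\|w_0\|_\infty)$. ∎

*Proof of Corollary 3.* Apply Theorem 1 to $u^\nu(\nu t,\nu x)$ and put $X^\nu(t)=\sigma t+\nu X(t/\nu)$. This gives the asserted inequality with $S(x/\nu)$ in place of $S_0$ and with no error term. For $|u|,|s|\le M$ we have $|\partial_s\eta(u|s)|\le C$. Also $\|S(\cdot/\nu)-S_0\|_1=C\nu$. So replacing $S(x/\nu)$ by $S_0$ changes each side by at most $C\nu$. ∎

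## 7. Proof of Proposition 4

As in [KV, BC], it suffices to find $w_0\in C_c^\infty(\mathbb R)$ with $Y(S+w_0)=0$ and $D(S+w_0)<0$. Indeed, for any Lipschitz shift with $X(0)=0$ we then have $w(t)\to w_0$ in $H^1$ as $t\to0$. By (2.4), $\dot E>0$ for almost every small $t$.

**(a)** Take a smooth $h=-f$ with $-k\le h''\le-1$, such that $h=\frac12y(1-y)$ on $[0,1]$ and $h''=-k$ outside $[-1,2]$. For $\mu=1$, the function $\rho=-S'$ is even and $S-\frac12$ is odd. Integrating by parts in (2.1) gives

$$D(S+w)=\int w_x^2+\int\rho\,h(S+w|S).$$

Let $\chi\in C_c^\infty$ be even and equal to $1$ near $0$, and put $w_R=(S-\frac12)\chi(x/R)$. By oddness, $Y(S+Aw_R)=0$ for all $A$. Moreover

$$\lim_{R\to\infty}\lim_{A\to\infty}A^{-2}D(S+Aw_R)=\int_0^1h\,dy-\frac k2\int_0^1\big(y-\tfrac12\big)^2dy=\frac1{12}\Big(1-\frac k2\Big)<0 .$$

So $w_0=Aw_R$ works for suitable large $R$ and $A$.

**(b)** Here $h(y)=o(y^2)$ as $y\to0$. Since $h'(1)<0$, there is $A>1$ with $h(A)<0$. Fix a large number $L$, let $R\to\infty$, and put $s=S(R)\to0$.

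Choose $R'>R+L/s$ with $S(R')\le s^2$. Choose $w_R\in C_c^\infty((R,\infty))$ with values in $[0,A]$, equal to $A$ on $[R+L/s,R']$, and satisfying $\int(w_R')^2\le Cs/L$. Here $C$ is independent of $L$ and $R$.

On $[R,\infty)$ we have $\rho=\mu(S)h(S)=o(s^2)$ uniformly. Therefore

$$\int_R^\infty\rho=\mu(0)s+o(s),\qquad\int_R^{R+L/s}\rho+\int_{R'}^\infty\rho=o(s).$$

For $v=S+w_R$, the integrand of (2.2) vanishes on $x<R$. On $x>R$ we have $\mu(v)v_x^2+\rho v_x\le C((w_R')^2+\rho^2)$. Hence

$$D(S+w_R)\le\Big(\frac CL+\mu(0)h(A)\Big)s+o(s),\qquad Y(S+w_R)=O(s).$$

Choose $L$ so that the bracket is negative. Add to $w_R$ an $O(s)$ multiple of a fixed nonnegative bump function supported in $(0,1)$, chosen so that $Y=0$. On $(0,1)$ the two factors in (2.1) are then $o(1)$ and $O(s)$, so $D$ changes by $o(s)$. Thus $D<0$ for large $R$. ∎
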